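\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\ed{\mathrm{d}}
\def\R{\mathbb R}
\def\W{\wedge}
\def\bs{\boldsymbol}
\def\bo{\boldsymbol{\omega}}
\def\fa{\mathfrak a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Generality of B\"acklund Transformations]
{Generality of B\"acklund Transformations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Hu proved, with computer algebra, that a generic rank-1 B\"acklund
transformation between hyperbolic Monge-Amp\`ere systems depends on at most
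6 functions of 3 variables. We give a short proof by hand, based on one
identity for the torsion of three plane fields on a 6-manifold. The proof
exhibits the functions and lowers their number to 4.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

B\"acklund's construction of new pseudospherical surfaces from old
(\cite{Bac83}) is the model for what is now called a \emph{B\"acklund
transformation}: a link between two PDE systems by which each solution of one
yields solutions of the other through the integration of ODEs. The link has
\emph{rank $1$} when the new solutions come in 1-parameter families. For
example, the equations
\[
  u_x-v_x=\sin(u+v),\qquad u_y+v_y=\sin(u-v)
\]
link the equation $z_{xy}=\frac12\sin 2z$ to itself in this way.

The problem of finding all B\"acklund transformations was studied by Goursat
(\cite{Gou25}) and is still open. For rank-1 transformations between
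hyperbolic Monge-Amp\`ere systems, Clelland (\cite{Cle02}) derived structure
equations on a 6-manifold and classified the homogeneous examples.
Transformations of Darboux integrable systems are treated in \cite{CI09} and
\cite{AF15}. Hu (\cite{Hu20}) asked how large the whole class is. He attached
to each generic transformation a canonical coframing, called
\emph{$1$-adapted}, and proved (\cite[Theorem 5.2]{Hu20}):
\begin{quote}
\emph{Locally and up to diffeomorphism, no more than $6$ functions of $3$
variables are needed to determine a $1$-adapted coframing.}
\end{quote}

Hu's proof uses Maple to carry out several rounds of elimination, each on a
system of roughly a hundred polynomial equations. It arrives at a
non-involutive tableau with Cartan characters $(24,22,6,0,0,0)$ and concludes
by the Cartan-Kuranishi theorem. We know of no other proof. As always in
Cartan-K\"ahler theory, the statement concerns real-analytic objects, and the
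count disregards finitely many functions of fewer variables (see
\cite[\S2.1]{Bry14}).

In Section \ref{generality}, we prove the following by hand.
\begin{quote}
\emph{Locally and up to diffeomorphism, a real-analytic $1$-adapted coframing
is determined by $4$ explicit functions of $3$ variables, together with
finitely many functions of $2$ variables.}
\end{quote}

The idea is to treat the three pairs of 1-forms in the coframing on an equal
footing. They split the tangent bundle into three plane fields, and the
torsion consists of six 2-component vectors $T_{ij}$, one for each ordered
pair of plane fields. To leading order, a variation of $T_{ij}$ is constant in
three directions and is divergence-free. It therefore amounts to one function
of 3 variables, which accounts for the number 6. One of the plane fields
splits further into the fiber directions of the two Monge-Amp\`ere
projections, and this removes two of the six functions.

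The structure equations below are Clelland's, and their normalization is Hu's.
They serve only to define the objects in the theorem, and no result of
\cite{Cle02} or \cite{Hu20} enters the proof. Our main identity (Lemma
\ref{identity}) is an instance of the Ricci identity; two of its components
correspond to the relations for $P_{31}$ and $P_{72}$ that were found by
machine in \cite[Appendix A]{Hu20}. Comparing jets in normal coordinates is a
classical technique; for the counting of moduli by jets, see \cite{Kru18}.

\section{Definitions and Notations}

\subsection{Adapted Coframings {\rm(cf. \cite{Cle02}, \cite{Hu20})}}

\begin{Def}\label{adapted}
A coframing $\bo=(\omega^1,\ldots,\omega^6)$ on a 6-manifold is
\emph{$1$-adapted} if
\begin{equation}\label{streq}
\begin{aligned}
\ed\omega^1&=-\beta_0\W\omega^1+A_1\,\omega^3\W(\omega^4-\omega^1)
             +\omega^5\W\omega^6,\\
\ed\omega^2&=-\alpha_0\W\omega^2+\omega^3\W\omega^4
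             +A_4\,\omega^5\W(\omega^6-\omega^2),\\
\ed\omega^3&=-\alpha_1\W\omega^3-\alpha_2\W\omega^4
             +\epsilon_1\,\omega^1\W\omega^2,\\
\ed\omega^4&=-\alpha_3\W\omega^3-(\alpha_0-\alpha_1)\W\omega^4
             +\omega^5\W\omega^6,\\
\ed\omega^5&=-\beta_1\W\omega^5-\beta_2\W\omega^6
             +\epsilon_2\,\omega^1\W\omega^2,\\
\ed\omega^6&=-\beta_3\W\omega^5-(\beta_0-\beta_1)\W\omega^6
             +\omega^3\W\omega^4
\end{aligned}
\end{equation}
for some 1-forms $\alpha_0,\ldots,\alpha_3,\beta_0,\ldots,\beta_3$, signs
$\epsilon_1,\epsilon_2=\pm1$, and functions $A_1,A_4$ with $A_1A_4\ne1$.
\end{Def}

This is the notion in \cite[Section 5]{Hu20}, with the normalized torsion
substituted. The inequality $A_1A_4\neq1$ holds for every B\"acklund
transformation considered there. Remark \ref{degenerate} shows that Hu's bound
does not depend on it.

\subsection{Normal Coordinates}

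For any coframing $\bo$, let $e_1,\ldots,e_6$ be the dual frame, and define
the \emph{structure functions} $K^a_{bc}$ by
\[
  \ed\omega^a=\sum_{b<c}K^a_{bc}\,\omega^b\W\omega^c .
\]
The \emph{normal coordinates} at a point $p$ assign $x\in\R^6$ to the point
reached from $p$ in unit time along $\sum x^ae_a$. They are real-analytic if
$\bo$ is. With $\partial_a=\partial/\partial x^a$ and
$\mathcal E=\sum x^a\partial_a$, we have
\begin{equation}\label{radial}
  \omega^a|_0=\ed x^a,\qquad \omega^a(\mathcal E)=x^a .
\end{equation}
We write $[ab]$ and $[abc]$ for the coordinate subspaces spanned by the
indicated axes.

The symbol $O(n)$ denotes a function or form whose coefficients have no Taylor
terms of degree less than $n$ at $0$. Suppose that two coframings $\bo,\bo'$
equal $\ed x$ at $0$, and that $\bo'-\bo=\phi+O(n+1)$, where the coefficients
of $\phi$ are homogeneous of degree $n\ge1$. Subtracting their structure
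equations gives
\begin{equation}\label{leading}
  K'-K=\kappa+O(n),\qquad\text{where}\quad
  \ed\phi^a=\sum_{b<c}\kappa^a_{bc}\,\ed x^b\W\ed x^c .
\end{equation}

\subsection{Blocks and Polynomials}\label{polys}

We group the indices into \emph{blocks}
\[
  I_0=\{1,2\},\qquad I_1=\{3,4\},\qquad I_2=\{5,6\}.
\]
Throughout, $(i,j,k)$ is a permutation of $(0,1,2)$. Let $x_i$ denote the pair
of variables $x^a$ $(a\in I_i)$. Put $J(a)=\{a\}$ for $a=1,2$, and let $J(a)$
be the block containing $a$ for $a\ge3$.

A monomial is \emph{mixed} if it involves variables from more than one block.
The \emph{mixed part} of a polynomial is the sum of its mixed terms, and the
polynomial is \emph{split} if its mixed part is zero. Derivatives of split
polynomials are split. A split polynomial that vanishes on all coordinate
planes is zero.

Let $\fa$ be the ideal of polynomials that vanish, along with their first
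partial derivatives, on every coordinate plane $[ab]$. A polynomial lies in
$\fa$ exactly when each of its terms does.

\section{Structure Equations for Three Plane Fields}

Let $\bo_i$ be the column of the two forms $\omega^a$ $(a\in I_i)$, and let
\[
  \Omega_0=\omega^1\W\omega^2,\qquad \Omega_1=\omega^3\W\omega^4,\qquad
  \Omega_2=\omega^5\W\omega^6 .
\]

\begin{Def}
A coframing is \emph{admissible} if
\begin{equation}\label{adm}
  \ed\bo_i=-\Phi_i\W\bo_i+T_{ij}\,\Omega_j+T_{ik}\,\Omega_k\qquad(i=0,1,2)
\end{equation}
for some columns of functions $T_{ij}=(T^a_{ij})_{a\in I_i}$ and some
$2\times2$ matrices of 1-forms $\Phi_i$, with $\Phi_0$ diagonal.
\end{Def}

Equivalently, for $a\in I_i$ and $b,c\notin J(a)$, the function $K^a_{bc}$
vanishes unless $\{b,c\}$ is $I_j$ or $I_k$, in which case it is $T^a_{ij}$ or
$T^a_{ik}$. We choose the $\Phi_i$ by a fixed rule, so that each of their
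coefficients is zero or, up to sign, a structure function.

Let $G_i$ be invertible matrices of functions, with $G_0$ diagonal. The change
$\bo_i\mapsto G_i\bo_i$ preserves admissibility and acts on the torsion by
\begin{equation}\label{transf}
  T_{ij}\mapsto (\det G_j)^{-1}G_i\,T_{ij}.
\end{equation}
By \eqref{streq}, a 1-adapted coframing is admissible, with
\begin{equation}\label{torsion}
\begin{aligned}
  T_{01}&=\binom{A_1}{1},& T_{10}&=\binom{\epsilon_1}{0},&
  T_{20}&=\binom{\epsilon_2}{0},\\
  T_{02}&=\binom{1}{A_4},& T_{12}&=\binom{0}{1},& T_{21}&=\binom{0}{1}.
\end{aligned}
\end{equation}
In particular, $T_{ij}$ and $T_{ik}$ are then linearly independent.

For an admissible coframing, define
\[
  Z_k=\sum_{a\in I_i}T^a_{ik}\,e_a+\sum_{a\in I_j}T^a_{jk}\,e_a,\qquad
  \dv T_{ij}=\sum_{a\in I_i}e_a(T^a_{ij}).
\]
Vector fields act on columns entry by entry. We write $P\doteq Q$ when $P-Q$
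is a polynomial in the structure functions, the same polynomial for all
admissible coframings.

\begin{lemma}\label{identity}
Every admissible coframing satisfies
\[
  Z_kT_{ij}-Z_jT_{ik}+(\dv T_{jk})\,T_{ij}-(\dv T_{kj})\,T_{ik}\doteq0 .
\]
\end{lemma}

\begin{proof}
On $\R^2$-valued forms, let $D=\ed+\Phi_i\W$, so that $D^2=R\,\W$ with
$R=\ed\Phi_i+\Phi_i\W\Phi_i$. Put $F_j=T_{ij}\Omega_j$ and
$F_k=T_{ik}\Omega_k$. Then \eqref{adm} reads $D\bo_i=F_j+F_k$. It also gives
\[
  \ed\Omega_j=-\tr\Phi_j\W\Omega_j+\tau_{ji}\W\Omega_i+\tau_{jk}\W\Omega_k,
\]
where $\tau_{jk}=\det(T_{jk},\bo_j)$ is a combination of the entries of
$\bo_j$, and likewise for the other indices. Hence
\begin{equation}\label{DF}
  DF_j=(M_j\bo_i+\sigma_j)\W\Omega_j+T_{ij}\,\tau_{jk}\W\Omega_k
       +T_{ij}\,\tau_{ji}\W\Omega_i .
\end{equation}
Here $M_j\bo_i$ and $\sigma_j$ are the parts of
$\ed T_{ij}+(\Phi_i-\tr\Phi_j)T_{ij}$ along $\bo_i$ and $\bo_k$,
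respectively. Thus $M_j$ is a $2\times2$ matrix whose columns are
$\doteq e_a(T_{ij})$, $a\in I_i$. The same holds with $j$ and $k$ exchanged.

In the equation $R\W\bo_i=DF_j+DF_k$, compare the terms of degree $0$, and
then those of degree $1$, in the entries of $\bo_i$. This yields
\[
  \sigma_j=-T_{ik}\,\tau_{kj},\qquad
  R\equiv M_j\Omega_j+M_k\Omega_k \mod \bo_i .
\]
So \eqref{DF} becomes
\[
  DF_j=M_j\bo_i\W\Omega_j
  +\bigl(T_{ij}\,\tau_{jk}\W\Omega_k-T_{ik}\,\tau_{kj}\W\Omega_j\bigr)
  +T_{ij}\,\tau_{ji}\W\Omega_i .
\]
Apply $D$, reduce modulo $\bo_i$, and take the coefficient of
$\Omega_j\W\Omega_k$. The left side is $R\W F_j$ and gives $M_kT_{ij}$. On the
right, the first term gives $M_jT_{ik}$, and the last gives nothing because
$\Omega_i$ is quadratic in $\bo_i$. Therefore
\[
  M_kT_{ij}\doteq M_jT_{ik}+\sum_{a\in I_j}e_a(T^a_{jk}T_{ij})
                         -\sum_{a\in I_k}e_a(T^a_{kj}T_{ik}).
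\]
Now substitute the columns of $M_j,M_k$ and expand by the Leibniz rule.
\end{proof}

\section{An Estimate of Generality}\label{generality}

\begin{Def}\label{data}
Write a 1-adapted coframing in its normal coordinates at $p$. Its \emph{data}
at $p$ are the germs at $0$ of
\begin{enumerate}
\item the four functions of 3 variables
\[
  K^3_{46}\big|_{[346]},\qquad K^4_{23}\big|_{[234]},\qquad
  K^5_{46}\big|_{[456]},\qquad K^6_{15}\big|_{[156]};
\]
\item the functions of 2 variables obtained by restricting the structure
functions and their first partial derivatives to the coordinate planes.
\end{enumerate}
\end{Def}

\begin{theorem}\label{main}
Let $\bo$ and $\hat\bo$ be smooth $1$-adapted coframings, each written in its
normal coordinates at some point. If their data have the same $m$-jets at $0$,
then $\bo$ and $\hat\bo$ have the same $m$-jet at $0$. In particular, the germ
of a real-analytic $1$-adapted coframing is determined by its data, up to
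diffeomorphism.
\end{theorem}

\begin{proof}
The data include the values $K^a_{bc}(0)$. So the two coframings have the same
signs $\epsilon_1,\epsilon_2$, and
\begin{equation}\label{induction}
  \hat\bo-\bo=O(n),\qquad \hat T_{ij}-T_{ij}=O(n)
\end{equation}
holds for $n=1$. Assume \eqref{induction} for some $n$ with $1\le n\le m$, and
let $\phi$ and $u_{ij}$ be the terms of degree $n$ in these differences. It
suffices to show that $\phi=0$ and $u_{ij}=0$.

By \eqref{torsion}, only the entries $u^1_{01}$ and $u^2_{02}$ can be nonzero.
Let $\kappa$ be as in \eqref{leading}. Since the data (2) agree,
\begin{equation}\label{ina}
  \kappa^a_{bc}\in\fa,\qquad u^a_{ij}\in\fa .
\end{equation}

\medskip
\noindent{\bf Step 1. Moving the difference into the torsion.}
By admissibility and \eqref{induction}, $\kappa^a_{bc}=0$ whenever
$b,c\notin J(a)$. That is, $\ed\phi^a\equiv0$ modulo the $\ed x^b$ with
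$b\in J(a)$. The Poincar\'e lemma, with these $x^b$ as parameters, gives
\begin{equation}\label{phi}
  \phi^a=\ed h^a+\sum_{b\in J(a)}g^a_b\,\ed x^b,
\end{equation}
where $h^a$ and $g^a_b$ are homogeneous polynomials of degrees $n+1$ and $n$.
The matrix $g=(g^a_b)$ has $2\times2$ diagonal blocks $g_0,g_1,g_2$, and $g_0$
is diagonal. Differentiating \eqref{phi}, we find
\begin{equation}\label{dg}
  \partial_cg^a_b=\pm\,(\text{coefficient of }\ed x^b\W\ed x^c
  \text{ in }\ed\phi^a)\qquad(b\in J(a),\ c\notin J(a)).
\end{equation}

Put $\psi(x)=x-h(x)$ and $\bs\eta=(1+g)^{-1}\psi^*\hat\bo$. This coframing is
admissible near $0$, and $\bs\eta-\bo=O(n+1)$. By \eqref{transf}, its torsion
is $T_{ij}+t_{ij}+O(n+1)$, where
\begin{equation}\label{t}
  t_{ij}=u_{ij}+(\gamma_j-g_i)\,T_{ij}(0),\qquad \gamma_j=\tr g_j .
\end{equation}

The constant-coefficient linear map $(g,u)\mapsto t$ is injective. Indeed, if
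$t=0$, then \eqref{torsion} and the vanishing of $t_{10},t_{12}$, of
$t_{20},t_{21}$, and of $t^1_{02},t^2_{01}$ give, respectively,
\[
  g_1=\diag(\gamma_0,\gamma_2),\qquad g_2=\diag(\gamma_0,\gamma_1),\qquad
  g_0=\diag(\gamma_2,\gamma_1).
\]
Each $\gamma_i$ is then the sum of the other two, so all three vanish. Hence
$g=0$ and $u=0$.

Let $s_{ij}$ be the mixed part of $t_{ij}$. Every mixed monomial of $g^a_b$
contains some $x^c$ with $c\notin J(a)$, and so lies in $\fa$ by \eqref{ina}
and \eqref{dg}. It follows from \eqref{t} that
\begin{equation}\label{sina}
  s^a_{ij}\in\fa .
\end{equation}

\medskip
\noindent{\bf Step 2. Linear equations for the torsion.}
Let $\chi$ be the term of degree $n+1$ in $\bs\eta-\bo$. By \eqref{leading},
the structure functions of $\bs\eta$ and $\bo$ differ by $O(n)$, and for
$a\in I_i$,
\[
  \ed\chi^a\equiv t^a_{ij}\,\Omega_j|_0+t^a_{ik}\,\Omega_k|_0
  \mod \ed x^b\ \ (b\in J(a)).
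\]
Here $\Omega_j|_0$ is regarded as a form with constant coefficients. Applying
$\ed$ shows that
\begin{equation}\label{first}
  t_{ij}\text{ is independent of }x_k,\qquad
  \partial_2t^1_{0j}=\partial_1t^2_{0j}=0\quad(j=1,2).
\end{equation}
The same is then true of $s$.

From now on, $Z_k$ and $\dv$ denote the constant-coefficient operators
obtained by freezing these operators at $0$. Thus
$\dv t_{ij}=\sum_{a\in I_i}\partial_at^a_{ij}$ and
\begin{gather*}
  Z_0=\epsilon_1\partial_3+\epsilon_2\partial_5,\qquad
  Z_1=A_1(0)\,\partial_1+\partial_2+\partial_6,\\
  Z_2=\partial_1+A_4(0)\,\partial_2+\partial_4 .
\end{gather*}
Apply Lemma \ref{identity} to $\bs\eta$ and to $\bo$, and subtract. The
polynomials in the structure functions contribute $O(n)$, so the terms of
degree $n-1$ give
\begin{equation}\label{linear}
  Z_kt_{ij}-Z_jt_{ik}
  +\bigl[(\dv t_{jk})\,T_{ij}(0)-(\dv t_{kj})\,T_{ik}(0)\bigr]=0 .
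\end{equation}
By \eqref{first}, the three terms depend only on $(x_i,x_j)$, on $(x_i,x_k)$,
and on $(x_j,x_k)$, respectively. No mixed monomial can occur in two of them,
so each of them is split. Since $T_{ij}(0)$ and $T_{ik}(0)$ are linearly
independent, $\dv t_{jk}$ and $\dv t_{kj}$ are split as well.

This holds for all $(i,j,k)$, and $t-s$ is split. Hence every $Z_ks_{ij}$ and
every $\dv s_{ij}$ is split. By \eqref{sina}, they vanish on the coordinate
planes. Therefore
\begin{equation}\label{second}
  Z_ks_{ij}=0,\qquad \dv s_{ij}=0 .
\end{equation}

\medskip
\noindent{\bf Step 3. Solving the equations.}
We claim that $s=0$.

First let $i=0$ and $a\in\{1,2\}$. The polynomial $s^a_{01}$ is annihilated by
$\partial_{3-a},\partial_5,\partial_6$ and $Z_2$. These vectors span a
complement to the plane $[a3]$, on which $s^a_{01}$ vanishes by \eqref{sina}.
So $s_{01}=0$. In the same way, $\partial_{3-a},\partial_3,\partial_4,Z_1$ and
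the plane $[a5]$ give $s_{02}=0$.

The other four $s_{ij}$ correspond to the four functions in Definition
\ref{data}(1):
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|l}
 (i,j)&\Pi&\text{datum}&\text{zero on }\Pi&\text{from \eqref{t}}\\ \hline
 (1,2)&[346]&K^3_{46}&\partial_6g^3_4&t^3_{12}=-g^3_4\\
 (1,0)&[234]&K^4_{23}&\partial_2g^4_3&t^4_{10}=-\epsilon_1g^4_3\\
 (2,1)&[456]&K^5_{46}&\partial_4g^5_6&t^5_{21}=-g^5_6\\
 (2,0)&[156]&K^6_{15}&\partial_1g^6_5&t^6_{20}=-\epsilon_2g^6_5
\end{array}
\]
In each row, the fourth entry vanishes on $\Pi$ by \eqref{dg}, because the
data agree. So the listed component of $t_{ij}$, restricted to $\Pi$, depends
on $x_i$ alone, and that component of $s_{ij}$ vanishes on $\Pi$. Let
$s^b_{ij}$ be the other component. Both $x_i$-axes lie in $\Pi$, so
$\dv s_{ij}=0$ gives $\partial_bs^b_{ij}=0$ on $\Pi$. As $s^b_{ij}$ vanishes
on the coordinate plane $\Pi\cap\{x^b=0\}$, it vanishes on $\Pi$. Finally,
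$s_{ij}$ is annihilated by $Z_k$ and by $\partial_c$ $(c\in I_k)$, and in each
row these three vectors span a complement to $\Pi$. Hence $s_{ij}=0$, which
proves the claim.

The injective map of Step 1 sends the mixed part of $(g,u)$ to $s$, so $g$ and
$u$ are split. By \eqref{phi}, $\kappa$ is split too. Now \eqref{ina} forces
$u=0$ and $\kappa=0$, that is, $\ed\phi=0$. Since $\phi(\mathcal E)=0$ by
\eqref{radial}, Cartan's formula gives
\[
  (n+1)\,\phi=\mathcal L_{\mathcal E}\phi
  =\iota_{\mathcal E}\,\ed\phi+\ed\bigl(\phi(\mathcal E)\bigr)=0 .
\]
This completes the induction. Two real-analytic coframings with the same data
thus have the same Taylor series in their normal coordinates, and identifying
these coordinates gives the required diffeomorphism.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.2]{Hu20}}]\label{hu}
Near any point, a real-analytic $1$-adapted coframing is determined, up to
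diffeomorphism, by at most $6$ functions of $3$ variables.
\end{corollary}

\begin{proof}
In Cartan's way of counting, Theorem \ref{main} gives $4$ such functions. If
one wants no functions of fewer variables at all, the data
$f_0(y,z),\ldots,f_r(y,z)$ in Definition \ref{data}(2) can be recorded in a
fifth function $\sum_l w^lf_l(y,z)$.
\end{proof}

\begin{remark}
The statement about jets shows that the count is the same one that Cartan
characters measure. For an involutive system whose last nonzero character is
$s_q$, the number of free Taylor coefficients of order at most $m$ is
asymptotic to $s_q\,m^q/q!$ (see \cite[\S2.2]{Bry14}). By Theorem \ref{main},
the $m$-jet of a 1-adapted coframing in normal coordinates is determined by
$4\binom{m+3}{3}+O(m^2)$ numbers. So any involutive system describing such
coframings up to diffeomorphism has $s_4=s_5=s_6=0$ and $s_3\le4$.
\end{remark}

\begin{remark}\label{degenerate}
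Corollary \ref{hu} remains true without the condition $A_1A_4\ne1$. That
condition was used only to deduce from \eqref{linear} that $\dv t_{12}$ and
$\dv t_{21}$ are split. Without it, the first component of \eqref{linear} for
$i=0$ still shows that $A_1(0)\dv t_{12}-\dv t_{21}$ is split.

Add to the data the restriction of
$\partial_4K^4_{46}+\partial_6(K^5_{45}+K^6_{46})$ to $\Pi=[346]$. By
\eqref{phi} and \eqref{t}, we then have, on $\Pi$,
\[
  0=\partial_4\kappa^4_{46}+\partial_6(\kappa^5_{45}+\kappa^6_{46})
   =\partial_4\partial_6(\gamma_2-g^4_4)=\partial_4\partial_6\,t^4_{12}.
\]
Each monomial of $s^4_{12}|_\Pi$ therefore involves at most two variables, and
$s^4_{12}|_\Pi=0$ by \eqref{sina}. This replaces the use of $\dv s_{12}=0$ in
Step 3 and gives $s_{12}=0$. Consequently $\dv t_{12}$ is split, hence so is
$\dv t_{21}$, and the proof continues as before. The counts $4$ and $5$ in the
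proof of Corollary \ref{hu} become $5$ and $6$.
\end{remark}

\section{Concluding Remarks}

\subsection{Regarding Smooth Coframings}

For a smooth 1-adapted coframing, Theorem \ref{main} determines the full
Taylor series in normal coordinates. Like the Cartan-K\"ahler argument of
\cite{Hu20}, it does not assert uniqueness of germs outside the real-analytic
category.

\subsection{Regarding Sharpness}

We have not shown that the data can be prescribed freely, and those in
Definition \ref{data}(2) are certainly redundant. The largest family
constructed in \cite[Section 6]{Hu20} depends on 1 function of 2 variables.
Does an arbitrary function of 3 variables occur in any family of generic
rank-1 B\"acklund transformations between hyperbolic Monge-Amp\`ere systems?

\begin{thebibliography}{Gou25}

\bibitem[AF15]{AF15}
I.~M. Anderson and M.~E. Fels,
\emph{B\"acklund transformations for Darboux integrable differential systems},
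Selecta Math. (N.S.) \textbf{21} (2015), 379--448.

\bibitem[B\"ac83]{Bac83}
A.~V. B\"acklund,
\emph{Om ytor med konstant negativ kr\"okning},
Lunds Universitets \AA rsskrift \textbf{19} (1883).

\bibitem[Bry14]{Bry14}
R.~L. Bryant,
\emph{Notes on exterior differential systems}, arXiv:1405.3116.

\bibitem[CI09]{CI09}
J.~N. Clelland and T.~A. Ivey,
\emph{B\"acklund transformations and Darboux integrability for nonlinear wave
equations}, Asian J. Math. \textbf{13} (2009), 15--64.

\bibitem[Cle02]{Cle02}
J.~N. Clelland,
\emph{Homogeneous B\"acklund transformations of hyperbolic Monge-Amp\`ere
systems}, Asian J. Math. \textbf{6} (2002), 433--480; arXiv:math/0111208.

\bibitem[Gou25]{Gou25}
\'E. Goursat,
\emph{Le probl\`eme de B\"acklund},
M\'emorial des Sciences Math\'ematiques, fasc.~6, Gauthier-Villars, Paris,
1925.

\bibitem[Hu20]{Hu20}
Y.~Hu,
\emph{Geometry of B\"acklund transformations I: generality},
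Trans. Amer. Math. Soc. \textbf{373} (2020), 1181--1210; arXiv:1902.04658.

\bibitem[Kru18]{Kru18}
B.~Kruglikov,
\emph{Poincar\'e function for moduli of differential-geometric structures},
arXiv:1802.01322.

\end{thebibliography}

\end{document}
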